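\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\wt}{\operatorname{wt}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\Ht}{\operatorname{ht}}
\newcommand{\re}{\mathrm{re}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\bu}{\mathbf{U}}
\newcommand{\lie}[1]{\mathfrak{#1}}

\begin{document}

\title[Faces and lattice points of weight polyhedra]{Faces and lattice points
of weight polyhedra and the saturation of Demazure characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

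\begin{abstract}
Khare and Ridenour classified the faces of the convex hull of the weights of a
generalized Verma module. We extend their theorem to the Borel submodule
generated by any extremal weight vector, and show that all lattice points of
the resulting polyhedron are weights. For finite-dimensional modules this
proves, uniformly in all types, the saturation conjecture of Besson, Jeralds
and Kiers for Demazure characters. Saturation persists under tensor products,
and under projection along the root lattice of a standard Levi subalgebra.

We also settle the question for affine Kac--Moody algebras. There, all
Demazure characters are saturated in type $A_n^{(1)}$ and in exactly ten other
types.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns two questions about the convex hull of the weights of a
module: what are its faces, and which of its lattice points are weights? For a
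simple finite-dimensional module over a complex semisimple Lie algebra, the
first was answered by Vinberg \cite{Vin}, among others, and the second is
classical. Khare and Ridenour \cite[Theorem 1]{KR} found the faces for all
generalized Verma modules. By now the faces and weak faces are known for every
highest weight module over a Kac--Moody algebra \cite{Kh,DK,Te}, and the
weights of a generalized Verma module are known to fill the lattice points of
their hull; see \cite{Kh,DK}. We answer both questions for a larger family, in
which the highest weight vector is replaced by an arbitrary extremal weight
vector and only a Borel subalgebra acts.

The finite-dimensional members of this family are the Demazure modules. Besson,
Jeralds and Kiers \cite{BJK1} described the faces of their weight polytopes,
and conjectured that every lattice point is a weight. In type $A$ this is a
theorem of Fink, M\'esz\'aros and St.~Dizier \cite{FMS}. It is proved in
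\cite{BJK1} for the classical types, and by computer for $F_4$ and $G_2$.
According to \cite[\S 3]{BJK3}, Kiers has since checked $E_6$, while $E_7$,
$E_8$ and a uniform proof remained open. We give a uniform proof of a stronger
statement, which also contains the split case of a conjecture of Kottwitz and
Rapoport proved by Gashi \cite{Ga}. We then take up the affine case, raised as
a question in \cite{BJK2}. Saturation turns out to fail there in general, and
we determine the types in which it holds. We do not attempt such a
classification in indefinite type.

\subsection*{Organization}

Sections \ref{S2} and \ref{S3} state the results for generalized Verma modules
and for Demazure modules. Section \ref{S4} contains the main new ingredient:
if $\lie a$ is any $\lie h$-stable subalgebra of $\lie n^+$, then in finite
type the weights of $\lie n^+/\lie a$ generate a saturated monoid.
Section \ref{S5} studies the one further obstruction that appears in affine
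type. In Section \ref{S6} we pass from monoids to modules and prove the main
theorems.

\section{Results on generalized Verma modules}\label{S2}

We write $\Z_+$ and $\R_+$ for the nonnegative integers and reals. Convex hulls
and cones are taken over $\R$, and sums of sets are Minkowski sums. If $\eta$
is a linear functional, then $X^\eta$ is the set of points of $X$ at which
$\eta$ attains its maximum on $X$. The \emph{faces} of $\conv X$ are the
nonempty sets $(\conv X)^\eta=\conv(X^\eta)$.

\subsection{}

Let $\lie g=\lie n^-\oplus\lie h\oplus\lie n^+$ be a complex semisimple Lie
algebra or an affine Kac--Moody algebra \cite{Kac}, with Chevalley generators
$e_i,f_i,h_i$ and simple roots $\alpha_i$ ($i\in I$). Let $\Phi$, $\Phi^+$,
$\Phi^{\re}$ be the sets of roots, positive roots and real roots, $W$ the Weyl
group, $Q$ the root lattice, $\Ht$ the height function on $\R Q$, and $P^+$ the
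set of dominant integral weights. The standard $W$-invariant form $(\ ,\ )$ is
positive definite on $\R Q$ in finite type. In affine type it is positive
semidefinite with radical $\R\delta$, where $\delta=\sum_i a_i\alpha_i$ is the
smallest positive imaginary root.

For $K\subset I$, let $Q_K$ and $Q_K^+$ be the $\Z$-span and the $\Z_+$-span of
$\{\alpha_k:k\in K\}$, and let $W_K=\langle s_k:k\in K\rangle$. Put
$Q^+=Q_I^+$, $\Phi_K=\Phi\cap Q_K$, $\Phi_K^+=\Phi^+\cap Q_K$, and
\[
\lie n_K^\pm=\bigoplus_{\beta\in\Phi_K^+}\lie g_{\pm\beta},\qquad
\lie u_K^\pm=\bigoplus_{\beta\in\Phi^+\setminus\Phi_K}\lie g_{\pm\beta}.
\]
The group $W_K$ permutes $\Phi^+\setminus\Phi_K$. Two further standard facts
will be used repeatedly.

\begin{lem}\label{Lstd}
\begin{enumerate}[\rm(i)]
\item Let $\beta,\gamma$ be real roots with $\beta\ne\gamma$ and
$m=2(\beta,\gamma)/(\gamma,\gamma)>0$. Then
$\lie g_\beta=(\operatorname{ad}\lie g_\gamma)^m\lie g_{s_\gamma\beta}
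=[\lie g_\gamma,\lie g_{\beta-\gamma}]$.
\item Let $\alpha\in\Phi^+\setminus\Phi_K$. An iterated bracket of elements of
$\lie g_\alpha$ and of $\lie n_K^+$, with at least one entry from
$\lie g_\alpha$, lies in the subalgebra generated by the $\lie g_\gamma$ with
$\gamma\in\alpha+Q_K$.
\end{enumerate}
\end{lem}

Part (i) is $\lie{sl}_2$-theory. Part (ii) holds because $\lie n_K^+$
normalizes the subalgebra in question.

\begin{defn}
A subset $X$ of a coset $\mu+Q$ is \emph{saturated} if
$X=\conv(X)\cap(\mu+Q)$. A point of $\conv(X)\cap(\mu+Q)$ outside $X$ is a
\emph{hole} of $X$.
\end{defn}

For a submonoid $S$ of $Q$ we have $\conv S=\cone S$.

\subsection{}

Suppose that $\lie g$ is semisimple. Let $\lambda\in\R Q$, and let $J\subset I$
satisfy $\lambda(h_j)\in\Z_+$ for all $j\in J$. The generalized Verma module
$M(\lambda,J)$ is the quotient of the Verma module with highest weight vector
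$m_\lambda$ by the relations $f_j^{\lambda(h_j)+1}m_\lambda=0$, $j\in J$. It is
free over $\bu(\lie u_J^-)$. For $w\in W_J$, its weight space of weight
$w\lambda$ is a line, spanned by $m_{w\lambda}$ say. Set
\[
M_w=\bu(\lie n^-)m_{w\lambda},\qquad X_w=\wt M_w.
\]
Thus $M_1=M(\lambda,J)$.

Fix a reduced word $v=s_{j_1}\cdots s_{j_m}$ for each $v\in W_J$. Starting from
$u_0=w$, let $u_k$ be the shorter of $u_{k-1}$ and $s_{j_k}u_{k-1}$, and define
$w[v]=u_m$.

\begin{theorem}\label{T1}
Let $\lie g$ be semisimple, and let $\lambda$, $J$ and $w\in W_J$ be as above.
\begin{enumerate}[\rm(i)]
\item $X_w=\conv(X_w)\cap(\lambda+Q)$.
\item A set $F$ is a face of $\conv X_w$ if and only if there are
$I_0\subset I$ and $v\in W_J$, of minimal length in $vW_{J\cap I_0}$, for which
\[
v^{-1}F=\conv\bigl(X_u\cap(u\lambda-Q_{I_0}^+)\bigr),\qquad u=w[v].
\]
In that case $v^{-1}\bigl(F\cap(\lambda+Q)\bigr)=X_u\cap(u\lambda-Q_{I_0}^+)$.
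\end{enumerate}
\end{theorem}

\begin{rem}
If $w=1$ then $u=1$, and the description of the faces is
\cite[Theorem 1]{KR}. If $J=I$, the faces were found in \cite{BJK1}. The
difficulty lies in (i), on which the last assertion of (ii) depends.
\end{rem}

\section{Results on Demazure modules}\label{S3}

Let $\lie g$ be semisimple or affine. For $\lambda\in P^+$ and
$\nu\in W\lambda$, let $v_\nu$ span the $\nu$-weight space of the simple module
$V(\lambda)$. The \emph{Demazure module} $D(\nu)$, its weights and its weight
polytope are
\[
D(\nu)=\bu(\lie n^+)v_\nu,\qquad X(\nu)=\wt D(\nu),\qquad
\mathcal P(\nu)=\conv X(\nu).
\]

\begin{theorem}\label{T2}
Let $\lie g$ be semisimple. For all $\nu_1,\dots,\nu_r\in WP^+$ and all
$K\subset I$, the set
\begin{equation}\label{Esum}
X(\nu_1)+\cdots+X(\nu_r)+Q_K
=\wt\bigl(D(\nu_1)\otimes\cdots\otimes D(\nu_r)\bigr)+Q_K
\end{equation}
is saturated.
\end{theorem}

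The case $r=1$, $K=\emptyset$ is the conjecture of \cite{BJK1}. The case $r=1$
with $\nu_1$ antidominant and $K$ arbitrary is the theorem of Gashi \cite{Ga}
for split groups. Taking $K=\emptyset$ and all $\nu_k$ equal to $\nu$ shows
that $\mathcal P(\nu)$ is normal: each point of $r\mathcal P(\nu)\cap(r\nu+Q)$
is a sum of $r$ points of $\mathcal P(\nu)\cap(\nu+Q)$.

Our last result uses the labels of \cite{Kac} for the affine types.

\begin{theorem}\label{T3}
For an affine Kac--Moody algebra $\lie g$, the following are equivalent.
\begin{enumerate}[\rm(i)]
\item $X(\nu)$ is saturated for every $\nu\in WP^+$.
\item All of the sets \eqref{Esum} are saturated.
\item The type of $\lie g$ is one of
\begin{equation}\label{Elist}
A_n^{(1)}\ (n\ge1),\ \ B_3^{(1)},\ C_2^{(1)},\ C_3^{(1)},\ D_4^{(1)},\
D_5^{(1)},\ E_6^{(1)},\ F_4^{(1)},\ G_2^{(1)},\ A_2^{(2)},\ A_4^{(2)}.
\end{equation}
\end{enumerate}
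\end{theorem}

\begin{rem}
Here is a small example of a hole. In type $D_3^{(2)}$, let $\alpha_1$ be the
long simple root, so that $\delta=\alpha_0+\alpha_1+\alpha_2$. Let
$\nu=s_1s_0s_1s_2s_1\lambda$ with $\lambda\in P^+$ regular. The positive roots
$\beta$ with $(\nu,\beta)<0$ are
\[
\alpha_1,\quad \alpha_0+\alpha_1,\quad 2\alpha_0+\alpha_1,\quad
2\alpha_0+2\alpha_1+\alpha_2,\quad \alpha_1+2\delta .
\]
The vector $\alpha_1+\delta$ is not a sum of these roots. By
Lemma \ref{Ldem}(ii) below, $\nu+\alpha_1$ and $\nu+\alpha_1+2\delta$ are
weights of $D(\nu)$, but their midpoint is not.
\end{rem}

\section{Saturated monoids of roots}\label{S4}

The goal of this section is the following result. We allow $\lie g$ to be
affine in the two steps leading to it, since both are needed again in
Section \ref{S5}.

\begin{thm}\label{Tmon}
Let $\lie g$ be semisimple, $K\subset I$, and $\lie a$ an $\lie h$-stable Lie
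subalgebra of $\lie u_K^+$. Then $\Z_+\wt(\lie u_K^+/\lie a)+Q_K$ is saturated.
\end{thm}

The proof carries a hypothetical hole from one parabolic subalgebra to an
adjacent one, lowering its height each time. We work with roots modulo $Q_K$,
in the spirit of Kostant \cite{Ko}. The passage between adjacent parabolics is
the elementary move of Brink and Howlett \cite{BH}.

\subsection{}

By a \emph{pair} we mean $(K,\lie a)$, where $K\subset I$ has $W_K$ finite and
$\lie a$ is an $\lie h$-stable subalgebra of $\lie u_K^+$. Its \emph{corank} is
$|I\setminus K|$. We attach to it
\[
R=\wt(\lie u_K^+/\lie a),\qquad R^{\re}=R\cap\Phi^{\re},\qquad
S=\Z_+R+Q_K .
\]
The pair is \emph{admissible} if $R=R^{\re}$, or if $\lie g$ is affine and
$\delta\in\cone(R^{\re})+\R Q_K$. Every pair in finite type is admissible. For
an admissible pair,
\begin{equation}\label{Eadm}
\cone S=\cone(R^{\re})+\R Q_K .
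\end{equation}

We write $\equiv$ for congruence modulo $\R Q_K$; on $Q$ this is congruence
modulo $Q_K$. For $d\in\R Q$, let $d^K$ be the average of the orbit $W_Kd$.
Then $d^K\equiv d$ and $d^K\perp Q_K$, and $d^K$ depends only on the class of
$d$.

A pair of corank at most one has $S$ saturated. In corank zero, $S=Q$. If
$I\setminus K=\{i\}$, then either $\alpha_i\in S$ and $S=\Z_+\alpha_i+Q_K$, or
else $\lie a=\lie u_K^+$ by Lemma \ref{Lstd}(ii), and $S=Q_K$.

\subsection{}

Fix an admissible pair $(K,\lie a)$ of corank at least two, and an index
$i\notin K$. Put $L=K\cup\{i\}$, so that $W_L$ is finite, and put
$\varepsilon=\alpha_i^K$. Then
$(\alpha_i,\varepsilon)=(\varepsilon,\varepsilon)>0$. Define
\[
\lie e=\bigoplus_{\gamma\in\Phi_L^+\setminus\Phi_K}\lie g_\gamma,\qquad
\lie f=\bigoplus_{\gamma\in\Phi_L^+\setminus\Phi_K}\lie g_{-\gamma},\qquad
R_0=R\setminus\Phi_L,\qquad S_0=\Z_+R_0+Q_K .
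\]
We have $\lie u_K^+=\lie u_L^+\oplus\lie e$, and $\lie f$ normalizes
$\lie u_L^+$. The pair $(L,\lie a\cap\lie u_L^+)$ is admissible, has corank one
less, and its monoid is $S_0+\Z\alpha_i=S+\Z\alpha_i$.

Let $\sigma$ be the longest element of $W_L$. Write
$\sigma\alpha_i=-\alpha_{i'}$ and $K'=L\setminus\{i'\}$. Then
$\sigma Q_K=Q_{K'}$, and a lift of $\sigma$ to an automorphism of $\lie g$
carries $\lie u_L^+\oplus\lie f$ onto $\lie u_{K'}^+$. So an $\lie h$-stable
subalgebra $\lie a'$ of $\lie u_L^+\oplus\lie f$ gives a pair
$(K',\sigma\lie a')$ of the same corank as $(K,\lie a)$. Its monoid is
$\sigma S'$, where
\[
R'=\wt\bigl((\lie u_L^+\oplus\lie f)/\lie a'\bigr),\qquad S'=\Z_+R'+Q_K .
\]

\begin{lem}\label{Lcross}
Suppose that $S+\Z\alpha_i$ is saturated, and that $d$ is a hole of $S$ with
$(d,\varepsilon)\ge0$. Then $\lie a'$ can be chosen so that:
\begin{enumerate}[\rm(i)]
\item $d$ is a hole of $S'$;
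\item $R_0\subset R'$, and $R\cup R'$ meets $\Phi_L\setminus\Phi_K$;
\item $(K',\sigma\lie a')$ is admissible.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Case 1: $\alpha_i\notin S$.} Then $\lie g_\gamma\subset\lie a$ for all
$\gamma\in\alpha_i+Q_K$, so $\lie e\subset\lie a$ by Lemma \ref{Lstd}(ii).
Hence $R=R_0$ and $S=S_0$. Take $\lie a'=\lie a\cap\lie u_L^+$. Then
$R'=R\cup\wt\lie f$ and $S'=S-\Z_+\alpha_i$. Parts (ii) and (iii) are clear,
and $d\in\cone S'$.

Suppose that $d\in S'$, and choose $n\ge0$ minimal with $d+n\alpha_i\in S$.
Then $n\ge1$, so $(d+n\alpha_i,\varepsilon)>0$. Write
$d+n\alpha_i\equiv\beta_1+\cdots+\beta_m$ with all $\beta_j\in R_0$. Some
summand $\beta$ has $(\beta,\varepsilon)>0$. Since $\varepsilon$ is the average
of $W_K\alpha_i$, there is $\gamma\in W_K\alpha_i$ with $(\beta,\gamma)>0$. Now
$\lie g_\beta=[\lie g_\gamma,\lie g_{\beta-\gamma}]$, where
$\lie g_\gamma\subset\lie a$ and $\lie g_\beta\not\subset\lie a$. Therefore
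$\beta-\gamma\in R$. As $\gamma\equiv\alpha_i$, we obtain
$d+(n-1)\alpha_i\in S$, a contradiction. This proves (i).

\smallskip
\emph{Case 2: $\alpha_i\in S$.} Then $R$ meets $\alpha_i+Q_K$, and
$S=S_0+\Z_+\alpha_i$. Using the adjoint action, set
\[
\lie a_0=\{x\in\lie u_L^+:\bu(\lie f)x\subset\lie a\},\qquad
\lie a'=\lie a_0\oplus\lie f .
\]
The space $\lie a_0$ is stable under $\lie h$ and $\lie f$, and it is a
subalgebra by the Leibniz rule. So $\lie a'$ is a subalgebra, and
$R'=\wt(\lie u_L^+/\lie a_0)$. Since $\lie a_0\subset\lie a$, we have
$R_0\subset R'$, which gives (ii). If $\beta\in R'$, then a monomial in root
vectors of $\lie f$ sends some element of $\lie g_\beta$ into
$\lie u_L^+\setminus\lie a$. Hence $\beta\in R_0+\Z_+\alpha_i+Q_K$, and so
\[
S_0\subset S'\subset S .
\]
In particular $d\notin S'$. Since $d\in\cone S$, there is $t\ge0$ with
$d-t\alpha_i\in\cone S_0$. Since $S_0+\Z\alpha_i$ is saturated, there is
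$n\in\Z$ with $d+n\alpha_i\in S_0$, and $n>0$ because $d\notin S$. The point
$d$ lies between these two points, so $d\in\cone S_0\subset\cone S'$. This
proves (i).

For (iii), suppose that $R'$ contains an imaginary root. Then
$\delta\in\cone S$, and \eqref{Eadm} gives a finite sum
\[
\sum_{\beta\in R_0^{\re}}c_\beta\beta\equiv\delta-t\alpha_i,\qquad
c_\beta\ge0,\quad t\ge0 .
\]
Let $\beta\in R'$ be real with $(\beta,\varepsilon)<0$, and choose
$\gamma\in W_K\alpha_i$ with $(\beta,\gamma)<0$. Apply Lemma \ref{Lstd}(i) to
$\beta$ and $-\gamma$. As $\lie a_0$ is $\lie f$-stable, we get
$s_\gamma\beta\in R'$, and $s_\gamma\beta\equiv\beta+m\alpha_i$ with $m\ge1$.
By repeating this step, we find for each $\beta\in R_0^{\re}$ a real root
$\beta^+\in R'\cap(\beta+\Z_+\alpha_i+Q_K)$ with $(\beta^+,\varepsilon)\ge0$.
Then $\sum c_\beta\beta^+\equiv\delta+t'\alpha_i$ for some $t'$, and pairing
with $\varepsilon$ shows that $t'\ge0$. Both $\delta-t\alpha_i$ and
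$\delta+t'\alpha_i$ lie in $\cone(R'\cap\Phi^{\re})+\R Q_K$, hence so does
$\delta$.
\end{proof}

\subsection{}

If $\lie g$ is affine and $K\ne I$, put
\[
\theta_K=\frac1{\gcd(a_i:i\notin K)}\sum_{i\notin K}a_i\alpha_i .
\]
Its class is the primitive element of $Q/Q_K$ on the ray through the class of
$\delta$.

\begin{prop}\label{Pdesc}
Let $k\ge2$. Suppose that $S$ is saturated for all admissible pairs of corank
$k-1$, but not for all admissible pairs of corank $k$. Then $\lie g$ is affine,
and there is an admissible pair $(K,\lie a)$ of corank $k$ for which $\theta_K$
is a hole of $S$.
\end{prop}

\begin{proof}
Consider all admissible pairs $(K,\lie a)$ of corank $k$ together with a hole
$d$. The numbers $\Ht(d^K)$ are nonnegative, because $W_K$ permutes
$\Phi^+\setminus\Phi_K$, and they are rational with bounded denominators.
Choose the data so that $\Ht(d^K)$ is minimal.

Write $d\equiv\sum_{i\notin K}n_i\alpha_i$ with $n_i\ge0$. Then
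$(d^K,d^K)=\sum_{i\notin K}n_i(d,\alpha_i^K)$. Suppose that this is positive,
and choose $i\notin K$ such that $\varepsilon=\alpha_i^K$ has
$(d,\varepsilon)>0$. By Lemma \ref{Lcross}, $\sigma d$ is a hole for an
admissible pair $(K',\sigma\lie a')$. The orthogonal complement of $Q_K$ in
$\R Q_L$ is $\R\varepsilon$, so $d^K=d^L+c\varepsilon$ with
$c=(d,\varepsilon)/(\varepsilon,\varepsilon)>0$. It follows that
\[
(\sigma d)^{K'}=\sigma(d^K)=d^L-c\,\alpha_{i'}^{K'} .
\]
Both $\varepsilon$ and $\alpha_{i'}^{K'}$ are averages of positive roots. Hence
$\Ht((\sigma d)^{K'})<\Ht(d^K)$, contrary to minimality.

So $d^K$ lies in the radical of the form. It is nonzero, because
$d\notin Q_K$. Thus $\lie g$ is affine, and $d\equiv m\theta_K$ for an integer
$m\ge1$. Then $\theta_K$ is a hole as well.
\end{proof}

Theorem \ref{Tmon} now follows by induction on the corank.

\section{Monoids of affine roots}\label{S5}

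In this section $\lie g$ is affine. We prove the following counterpart of
Theorem \ref{Tmon}.

\begin{thm}\label{Taff}
If the type of $\lie g$ is in the list \eqref{Elist}, then $S$ is saturated for
every admissible pair.
\end{thm}

\subsection{}

Regard $\R Q$ as the space of affine functions on
$\A=\{x\in(\R Q)^*:\delta(x)=1\}$. Let $E\subset\R Q$ be a subspace that is
spanned by real roots and contains $\delta$, and put $\Psi=\Phi^{\re}\cap E$.
We use the following basic facts about affine root systems \cite{Mac}. The set
$\Psi$ is a union of mutually orthogonal irreducible affine root systems
$\Psi_j$. The positive system $\Psi\cap\Phi^+$ has a base
$\Delta=\bigsqcup_j\Delta_j$. Each $\Delta_j$ is linearly independent, and
$\delta$ is a combination of $\Delta_j$ with all coefficients positive. The
alcove $\{x\in\A:\alpha(x)>0\ \forall\alpha\in\Delta\}$ is the product of a
vector space and one open simplex for each $j$.

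\begin{lem}\label{Llist}
\begin{enumerate}[\rm(i)]
\item If the type of $\lie g$ is in \eqref{Elist}, then
$\theta_K\in\Z\Delta_j+Q_K$ for all $E$, all $j$, and all $K\ne I$ with
$Q_K\subset E$.
\item Otherwise, there are $E$ and $\Delta'\subset\Delta$ with
$\Z\Delta'\ne Q\cap\R\Delta'$.
\end{enumerate}
\end{lem}

\begin{proof}
We use the description of the real roots in \cite[Proposition 6.3]{Kac}. In
(i) we have $\theta_K\in Q\cap E$, so the claim holds whenever $\Psi$ is
irreducible and $\Z\Psi=Q\cap E$. For (ii) it suffices to find $E$ such that
\begin{equation}\label{Ebad}
\begin{gathered}
\Delta=\{\gamma,\delta-\gamma\}\sqcup\Delta_2,\quad\delta\in\Z\Delta_2,\\
\text{and some $\alpha\in\Delta_2$ has coefficient $2$ in $\delta$.}
\end{gathered}
\end{equation}
Indeed, $\Delta'=\Delta\setminus\{\alpha\}$ then spans $E$, but each of its
elements has even $\alpha$-coordinate in the basis $\Delta_2\cup\{\gamma\}$.

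\emph{Untwisted types.} Here $\Phi^{\re}=\mathring\Phi+\Z\delta$ for a finite
root system $\mathring\Phi$, and $\Psi=\mathring\Psi+\Z\delta$, where
$\mathring\Psi$ is the intersection of $\mathring\Phi$ with a subspace. Such
subsystems are the conjugates of those given by subdiagrams of the Dynkin
diagram of $\mathring\Phi$. In particular
$Q\cap E=\Z\mathring\Psi\oplus\Z\delta=\Z\Psi$.

Every disconnected subdiagram of $A_n$, $B_3$, $C_2$, $C_3$, $D_4$, $D_5$,
$E_6$, $F_4$ or $G_2$ has only components of type $A$. So for (i) we may assume
that all components of $\mathring\Psi$ have type $A$. Then any set of roots
spans a direct summand of $\Z\mathring\Psi$: viewed as the edges of a graph,
the roots span the integer vectors with sum zero on each connected component.
Hence $Q_K+\Z\delta$ is a direct summand of $Q\cap E$, and so it contains
$\theta_K$. Since $\delta\in\Z\Delta_j$, this proves (i).

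The other diagrams are $B_n,C_n$ ($n\ge4$), which contain $A_1\times C_2$, and
$D_n$ ($n\ge6$), $E_7$, $E_8$, which contain $A_1\times D_4$. These
subdiagrams give \eqref{Ebad}.

\emph{Type $A_{2n}^{(2)}$.} In suitable coordinates $Q=\Z^n\oplus\Z\delta$, and
the real roots are
\[
\pm\epsilon_a+\Z\delta,\qquad
\pm\epsilon_a\pm\epsilon_b+\Z\delta\ \ (a\ne b),\qquad
\pm2\epsilon_a+(2\Z+1)\delta .
\]
For $n\le2$, every $\Psi$ is irreducible and $\Z\Psi=Q\cap E$. For $n\ge3$, the
span of $\epsilon_1-\epsilon_2$, $\epsilon_3$ and $\delta$ has $\Psi$ of type
$A_1^{(1)}\times A_2^{(2)}$, and satisfies \eqref{Ebad}.

\emph{The remaining twisted types.} Let $\gamma$ be a long root and
$E=\R\gamma+\R\delta$. Then $\Psi=\pm\gamma+r\Z\delta$, where $r\in\{2,3\}$ is
the order of the twist. So $\delta\notin\Z\Delta$, and (ii) holds with
$\Delta'=\Delta$.
\end{proof}

\subsection{}

Since $\theta_K$ is orthogonal to every $\alpha_i^K$, Lemma \ref{Lcross} can
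move this particular hole in any direction. The proof below exploits that
freedom.

\begin{proof}[Proof of Theorem \ref{Taff}]
We induct on the corank. By Proposition \ref{Pdesc}, it suffices to rule out an
admissible pair $(K,\lie a)$ of corank at least two for which
$\theta=\theta_K$ is a hole.

\smallskip
\emph{Step 1: crossing walls.} Let $H\subset\A$ be the common zero set of
$Q_K$. The zero sets of the real roots outside $\Phi_K$ cut $H$ into open
\emph{cells}. For a cell $C$, let $\lie u_C$ be the sum of the $\lie g_\beta$
with $\beta>0$ on $C$. One cell is a face of the fundamental alcove, and has
$\lie u_C=\lie u_K^+$. Every cell is $W$-conjugate to a face of the fundamental
alcove. Thus $R$, $S$ and admissibility make sense for $\lie h$-stable
subalgebras of any $\lie u_C$. By the inductive hypothesis,
Lemma \ref{Lcross} takes the following form.

\emph{Let $C,C'$ be cells that are adjacent across a hyperplane $Z$ of $H$. If
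$\theta$ is a hole for an admissible $\lie a\subset\lie u_C$, then it is a hole
for an admissible $\lie a'\subset\lie u_{C'}$. Moreover, $R'$ contains every
root of $R$ that does not vanish identically on $Z$, and $R\cup R'$ contains a
root whose zero set in $H$ is $Z$.}

\smallskip
\emph{Step 2: choosing a cell.} By \eqref{Eadm}, there is a finite nonempty set
$B_0\subset R^{\re}$ with
\begin{equation}\label{EB}
\delta\equiv\sum_{\beta\in B_0}c_\beta\beta,\qquad c_\beta>0 .
\end{equation}
If some element of $B_0$ is constant on $H$, we replace $B_0$ by that element
alone. Let $E=\R B_0+\R Q_K$ and $\Psi=\Phi^{\re}\cap E$. The zero sets of the
roots in $\Psi\setminus\Phi_K$ cut $H$ into open \emph{$\Psi$-cells}. Start with
$B=B_0$, and put
\[
Y=\{x\in H:\beta(x)>0\ \ \forall\beta\in B\}.
\]
This open convex set contains the current cell $C$. By \eqref{EB}, each element
of $E$ is bounded on $Y$. Since $\Psi$ lies in finitely many cosets of
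$\Z\delta$, the set $Y$ contains only finitely many $\Psi$-cells.

Suppose that $Y$ contains more than one. Then there is a sequence of adjacent
cells inside $Y$, starting at $C$, whose last step crosses the zero set $Z$ of
a root of $\Psi$. Apply Step 1 along this sequence. No root of $B$ vanishes on
a hyperplane that is crossed, so $B\subset R$ throughout. At one of the last
two cells, $R$ also contains a root $\beta$ with zero set $Z$. On $H$ this root
is proportional to a root of $\Psi$, so $\beta\in\Psi$. We move to that cell
and add $\beta$ to $B$, which lowers the number of $\Psi$-cells in $Y$.

We may therefore assume that $B_0\subset B\subset R\cap\Psi$ and that $Y$ is a
single $\Psi$-cell. After conjugating all the data by an element of $W$, and
changing $K$ accordingly, we may also assume that $\lie u_C=\lie u_K^+$. The
hole $\theta$ is still congruent to $\theta_K$. Now
$\Delta\cap\Phi_K=\{\alpha_k:k\in K\}$, and $Y$ is the face of the alcove of
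$\Psi$ on which exactly these elements of $\Delta$ vanish.

\smallskip
\emph{Step 3: the contradiction.} Let $\Psi_1$ be a component of $\Psi$ that
meets $B_0$, and put $\Gamma=\Delta_1\setminus\Phi_K$. The set $\Gamma$ is
nonempty, as $\delta\notin\R Q_K$. It is linearly independent modulo $\R Q_K$,
because $\Delta_1$ is independent, distinct components are orthogonal, and the
form is definite on $\R Q_K$. We claim that
\begin{equation}\label{Ewall}
\text{for each $\alpha\in\Gamma$ there are $\beta\in B\cap\Psi_1$ and $c>0$
with $\beta\equiv c\alpha$.}
\end{equation}
If $B_0$ consists of a root that is constant on $H$, this is clear, since
$E/\R Q_K$ is then a line. Otherwise $\Psi_1$ contains a root that is not
constant on $H$, so $|\Gamma|\ge2$. In that case each $\alpha\in\Gamma$ defines
a facet of $\overline Y$. Some $\beta\in B$ must define the same facet, so
$\beta\equiv c\alpha$ with $c>0$. As $\alpha$ is not constant on $H$, we have
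$(\beta^K,\alpha)=c(\alpha^K,\alpha^K)>0$. Since $W_K$ preserves each component
of $\Psi$, it follows that $\beta\in\Psi_1$. This proves \eqref{Ewall}.

By the independence of $\Gamma$, the root $\beta$ in \eqref{Ewall} is a
nonnegative combination of $\alpha$ and $\Delta_1\cap\Phi_K$. Reflect it down
to a simple root of $\Psi_1$, using Lemma \ref{Lstd}(i) at each step. This
expresses $\lie g_\beta$ through iterated brackets of $\lie g_\alpha$ and
$\lie n_K^+$. As $\lie g_\beta\not\subset\lie a$, Lemma \ref{Lstd}(ii) shows
that $R$ meets $\alpha+Q_K$. Hence $\Gamma\subset S$.

Finally, Lemma \ref{Llist}(i) gives
$\theta\equiv\sum_{\alpha\in\Gamma}n_\alpha\alpha$ with $n_\alpha\in\Z$. The
$n_\alpha$ are positive, because $\delta$ is congruent to a positive
combination of the independent set $\Gamma$. So $\theta\in S$, a contradiction.
\end{proof}

\section{Application to representation theory}\label{S6}

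\subsection{}

Let $\lie g$ be semisimple or affine. For $\nu\in WP^+$, put
\[
R(\nu)=\{\beta\in\Phi^+:(\nu,\beta)<0\},\qquad
\lie a_\nu=\bigoplus_{\beta\in\Phi^+\setminus R(\nu)}\lie g_\beta .
\]
Then $R(\nu)$ is a finite set of real roots, and $\lie a_\nu$ is a subalgebra
of $\lie n^+$. The first two parts of the next lemma are standard. The third is
a weak form of the description of faces in \cite{BJK1,BJK2}; we include a proof
that also covers the twisted types.

\begin{lem}\label{Ldem}
Let $\nu\in WP^+$.
\begin{enumerate}[\rm(i)]
\item Suppose that $(\nu,\alpha_i)\ge0$. Then $X(\nu)\subset X(s_i\nu)$. A line
parallel to $\alpha_i$ that meets $X(s_i\nu)$ meets it in an unbroken
$s_i$-stable $\alpha_i$-string, whose top element lies in $X(\nu)$.
\item $\nu+R(\nu)\subset X(\nu)\subset\nu+\Z_+R(\nu)$. In particular $\nu$ is a
vertex of $\mathcal P(\nu)$, with tangent cone $\nu+\cone R(\nu)$.
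\item Every face $F$ of $\mathcal P(\nu)$ contains some
$\nu'\in W\nu\cap X(\nu)$ such that $F\subset\mathcal P(\nu')$ and
$X(\nu')\subset X(\nu)$. The last inclusion is strict if $\nu\notin F$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Since $f_iv_{s_i\nu}=0$, the space $D(s_i\nu)$ is stable under
$\lie p=\mathbb Cf_i\oplus\lie h\oplus\lie n^+$. So
$D(s_i\nu)=\bu(\lie p)v_\nu=\mathbb C[f_i]D(\nu)$, and (i) follows from
$\lie{sl}_2$-theory. By induction, this also shows that each $X(\nu)$ is
finite.

(ii) The subalgebra $\lie a_\nu$ kills $v_\nu$, as one sees by conjugating
$\nu$ into $P^+$. On the other hand $\lie g_\beta v_\nu\ne0$ for
$\beta\in R(\nu)$. Now apply the Poincar\'e--Birkhoff--Witt theorem.

(iii) If $\nu'\in W\nu\cap X(\nu)$, then $v_{\nu'}\in D(\nu)$, so
$X(\nu')\subset X(\nu)$. If moreover $\nu'\ne\nu$, then $\nu\notin X(\nu')$ by
(ii). It therefore suffices to find, for each functional $\eta$, an element
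$\nu'\in W\nu\cap X(\nu)^\eta$ with $X(\nu)^\eta\subset X(\nu')$. We induct on
$|R(\nu)|$. For dominant $\nu$ take $\nu'=\nu$. Otherwise write $\nu=s_i\mu$
with $(\mu,\alpha_i)>0$, and use (i) as follows.

If $\eta(\alpha_i)>0$, then $X(\nu)^\eta$ consists of tops of strings and
equals $X(\mu)^\eta$. Take for $\nu'$ the element $\mu'$ given by the inductive
hypothesis for $(\mu,\eta)$. Being the top of a string, it has
$(\mu',\alpha_i)\ge0$.

If $\eta(\alpha_i)<0$, let $\mu'$ be the element just found for the functional
$\eta\circ s_i$. Then
$X(\nu)^\eta=s_iX(\nu)^{\eta\circ s_i}\subset s_iX(\mu')\subset X(s_i\mu')$.
Take $\nu'=s_i\mu'$.

If $\eta(\alpha_i)=0$, let $\mu'$ be given by the inductive hypothesis for
$(\mu,\eta)$. Then $X(\nu)^\eta$ contains $\mu'$, and is a union of
$s_i$-stable strings whose tops lie in $X(\mu)^\eta\subset X(\mu')$. Take
$\nu'\in\{\mu',s_i\mu'\}$ with $(\nu',\alpha_i)\le0$.
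\end{proof}

\subsection{}

The next result transfers saturation from tangent cones to polytopes.

\begin{prop}\label{Plat}
Let $\lie g$ be semisimple, or affine of a type in \eqref{Elist}. Let
$\nu_1,\dots,\nu_r\in WP^+$, $K\subset I$ and $\mu\in\sum_k\nu_k+Q$. If
$\mu\in\sum_k\mathcal P(\nu_k)+\R Q_K$, then there are points
$\mu_k\in\mathcal P(\nu_k)\cap(\nu_k+Q)$ with $\mu\in\sum_k\mu_k+Q_K$.
\end{prop}

\begin{proof}
The case $K=I$ is trivial, so let $K\ne I$. We induct on $\sum_k|X(\nu_k)|$.
Inside $\prod_k(\nu_k+\R Q)$, consider
\[
\mathcal A=\Bigl\{(x_k):\sum_kx_k\in\mu+\R Q_K\Bigr\},\qquad
\mathcal P=\prod_k\mathcal P(\nu_k),\qquad
\mathcal C=\prod_k\bigl(\nu_k+\cone R(\nu_k)\bigr).
\]
Then $\mathcal P\subset\mathcal C$ and $\mathcal A\cap\mathcal P\ne\emptyset$.
We need a point of $\prod_k(\nu_k+Q)$ in $\mathcal A\cap\mathcal P$.

Suppose that some $(x_k)\in\mathcal A\cap\mathcal P$ has a coordinate $x_k$ on
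a face of $\mathcal P(\nu_k)$ that does not contain $\nu_k$. Then we may replace
$\nu_k$ by the element $\nu_k'$ of Lemma \ref{Ldem}(iii), and conclude by
induction.

Suppose that there is no such point. The polytope $\mathcal P(\nu_k)$ is cut
out of its tangent cone at $\nu_k$ by the inequalities of the facets that do
not contain $\nu_k$. All of these inequalities are now strict on
$\mathcal A\cap\mathcal P$. So $\mathcal A\cap\mathcal P$ is open, as well as
closed and nonempty, in the convex set $\mathcal A\cap\mathcal C$. Therefore
\[
\mathcal A\cap\mathcal P=\mathcal A\cap\mathcal C .
\]
Take $\lie a=\lie u_K^+\cap\bigcap_k\lie a_{\nu_k}$. The pair $(K,\lie a)$ has
$R=\bigcup_kR(\nu_k)\setminus\Phi_K$, so it is admissible, and its monoid is
$S=\sum_k\Z_+R(\nu_k)+Q_K$. The element $\mu-\sum_k\nu_k$ lies in
$Q\cap\cone S$, and hence in $S$ by Theorem \ref{Tmon} or Theorem \ref{Taff}.
This gives the required point of $\mathcal A\cap\mathcal C$.
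\end{proof}

As in \cite{BJK1}, we now reach a given lattice point by moving along a simple
root.

\begin{proof}[Proof of Theorem \ref{T2}, and of {\rm(iii)}$\Rightarrow${\rm(ii)}
in Theorem \ref{T3}]
By Proposition \ref{Plat}, it is enough to show that each $X(\nu)$ is
saturated. This is clear if $\nu$ is dominant. So suppose that $X(\nu)$ is
saturated and $(\nu,\alpha_i)>0$, and let
$\mu\in\mathcal P(s_i\nu)\cap(\nu+Q)$. We must show that $\mu\in X(s_i\nu)$.
As this set is $s_i$-stable, we may assume that $(\mu,\alpha_i)\ge0$.

By Lemma \ref{Ldem}(i), $\mu+t\alpha_i\in\mathcal P(\nu)$ for some real
$t\ge0$. Proposition \ref{Plat}, with $r=1$ and $K=\{i\}$, then gives an integer
$n$ with $\mu+n\alpha_i\in\mathcal P(\nu)$. If $n<0$, then
$\mu\in\mathcal P(\nu)$ by convexity, so we may take $n\ge0$. Now
$\mu+n\alpha_i\in X(\nu)$ by assumption, and $\mu$ lies on the
$\alpha_i$-string joining this weight to its reflection. Hence
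$\mu\in X(s_i\nu)$ by Lemma \ref{Ldem}(i).
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{T3}]
Clearly (ii) implies (i). Suppose that the type of $\lie g$ is not in
\eqref{Elist}; we construct a hole. Take $E$ and
$\Delta'=\{\gamma_1,\dots,\gamma_m\}$ from Lemma \ref{Llist}(ii). Let $y\in\A$
be a generic point in the image of the alcove of $\Psi$ under
$s_{\gamma_1}\cdots s_{\gamma_m}$. This word has distinct letters, so it is
reduced. The roots of $\Psi\cap\Phi^+$ that are negative at $y$ are therefore
\[
\beta_k=s_{\gamma_1}\cdots s_{\gamma_{k-1}}\gamma_k\qquad(1\le k\le m),
\]
and by triangularity their $\Z$-span is $\Z\Delta'$.

Choose $z\in(\R Q)^*$ that vanishes on $E$, but at no real root outside $E$.
Only finitely many positive roots are negative at $y$. So for large generic
$t$, the point $y+tz$ lies in an alcove of $\Phi$, and every positive root
$\beta$ with $\beta(z)>0$ is positive there. Let $w\in W$ carry the fundamental
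alcove to this one, and let $\nu=w\rho$ with $\rho\in P^+$ regular. Then
$R(\nu)$ is the set of positive roots that are negative at $y+tz$. Thus
$\beta(z)\le0$ for all $\beta\in R(\nu)$, with equality exactly for
$\beta_1,\dots,\beta_m$. It follows that $\Z_+R(\nu)\cap E\subset\Z\Delta'$.

Pick $d\in Q\cap\R\Delta'$ outside $\Z\Delta'$. After adding a large multiple
of $\sum_k\beta_k$, we may assume that $d\in\cone R(\nu)$, and still
$d\notin\Z_+R(\nu)$. For each integer $N\ge1$ we have $R(N\nu)=R(\nu)$, and
$N\nu+N\beta\in X(N\nu)$ for all $\beta\in R(\nu)$ by $\lie{sl}_2$-theory. So
$N\nu+d\in\mathcal P(N\nu)$ for large $N$. By Lemma \ref{Ldem}(ii), this point
is a hole of $X(N\nu)$.
\end{proof}

\subsection{}

It remains to return to generalized Verma modules.

\begin{proof}[Proof of Theorem \ref{T1}]
(i) For $N\in\Z_+$, define $\lambda_N\in P^+$ by
$\lambda_N(h_j)=\lambda(h_j)$ for $j\in J$, and $\lambda_N(h_i)=N$ for
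$i\notin J$. As a $\bu(\lie n^-)$-module, $V(\lambda_N)$ is the quotient of
$M(\lambda,J)$ by the further relations $f_i^{N+1}m_\lambda=0$, $i\notin J$.
The quotient map shifts weights by $\lambda_N-\lambda$, and it is bijective on
the weight spaces of weight $\lambda-d$ with $\Ht d\le N$. It sends
$m_{w\lambda}$ to a nonzero multiple of $v_{w\lambda_N}$, since up to scalars
both vectors are given by the same monomial in the $f_j$, $j\in J$. Hence
\[
Y_N=\wt\bigl(\bu(\lie n^-)v_{w\lambda_N}\bigr)+\lambda-\lambda_N
\]
is contained in $X_w$, and each finite subset of $X_w$ lies in some $Y_N$.
Twisting by the Chevalley involution gives
$\wt(\bu(\lie n^-)v_{w\lambda_N})=-X(-w\lambda_N)$, so $Y_N$ is saturated by
Theorem \ref{T2}. A point of $\conv(X_w)\cap(\lambda+Q)$ lies in $\conv Y_N$
for some $N$, and therefore in $X_w$.

(ii) We follow the proof of \cite[Theorem 1]{KR}, keeping track of the change
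in $w$. Identify functionals with vectors by means of the form. Let $j\in J$
and $u\in W_J$, and let $u'$ be the shorter of $u$ and $s_ju$. As in
Lemma \ref{Ldem}(i), we have $M_{u'}=\mathbb C[e_j]M_u$, and this space is
stable under $e_j$ and $f_j$, which act locally nilpotently. So $X_{u'}$ is
$s_j$-stable, and $X_u\subset X_{u'}\subset X_u+\Z_+\alpha_j$. Consequently
\begin{equation}\label{Estep}
X_u^{\eta}=X_{u'}^{\eta}=s_j\bigl(X_{u'}^{s_j\eta}\bigr)
\qquad\text{whenever }(\eta,\alpha_j)<0 .
\end{equation}

Any $\eta$ can be written as $v\xi$, where $v\in W_J$ and $(\xi,\alpha_j)\ge0$
for all $j\in J$. Put $I_0=\{i\in I:(\xi,\alpha_i)=0\}$. We may take $v$ of
minimal length in $vW_{J\cap I_0}$. If $v=s_{j_1}\cdots s_{j_m}$ is the chosen
reduced word, then $(s_{j_k}\cdots s_{j_m}\xi,\alpha_{j_k})<0$ for every $k$.
Applying \eqref{Estep} $m$ times gives
\[
X_w^{v\xi}=v\bigl(X_u^\xi\bigr),\qquad u=w[v].
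\]
By freeness over $\bu(\lie u_J^-)$, we have $X_u-\alpha_i\subset X_u$ for
$i\notin J$. So $X_u^\xi$ is empty unless $\xi$ is dominant. If $\xi$ is
dominant, then $u\lambda\in X_u\subset u\lambda-Q^+$ shows that
$X_u^\xi=X_u\cap(u\lambda-Q_{I_0}^+)$. Thus every face has the stated form.
Conversely, each $(I_0,v)$ in the statement arises in this way: take for $\xi$
the sum of the fundamental weights indexed by $I\setminus I_0$.

Finally, if $F=\conv(X_w^{v\xi})$, then part (i) gives
$F\cap(\lambda+Q)=F\cap X_w=X_w^{v\xi}$. This is the last assertion.
\end{proof}

\begin{thebibliography}{BJK3}

\bibitem[BJK1]{BJK1} M.~Besson, S.~Jeralds and J.~Kiers, \emph{Weight polytopes
and saturation of Demazure characters}, Math. Ann. \textbf{388} (2024);
arXiv:2202.05405.

\bibitem[BJK2]{BJK2} M.~Besson, S.~Jeralds and J.~Kiers, \emph{Affine Demazure
weight polytopes and twisted Bruhat orders}, arXiv:2404.03142.

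\bibitem[BJK3]{BJK3} M.~Besson, S.~Jeralds and J.~Kiers, \emph{Reduction rules
for Demazure modules}, arXiv:2602.13966.

\bibitem[BH]{BH} B.~Brink and R.~B.~Howlett, \emph{Normalizers of parabolic
subgroups in Coxeter groups}, Invent. Math. \textbf{136} (1999).

\bibitem[DK]{DK} G.~Dhillon and A.~Khare, \emph{Faces of highest weight modules
and the universal Weyl polyhedron}, Adv. Math. \textbf{319} (2017);
arXiv:1611.00114.

\bibitem[FMS]{FMS} A.~Fink, K.~M\'esz\'aros and A.~St.~Dizier, \emph{Schubert
polynomials as integer point transforms of generalized permutahedra}, Adv.
Math. \textbf{332} (2018).

\bibitem[Ga]{Ga} Q.~R.~Gashi, \emph{On a conjecture of Kottwitz and Rapoport},
Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{43} (2010), 1017--1038.

\bibitem[Kac]{Kac} V.~G.~Kac, \emph{Infinite dimensional Lie algebras}, third
edition, Cambridge University Press, 1990.

\bibitem[Kh]{Kh} A.~Khare, \emph{Faces and maximizer subsets of highest weight
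modules}, J. Algebra \textbf{455} (2016); arXiv:1301.1140.

\bibitem[KR]{KR} A.~Khare and T.~Ridenour, \emph{Faces of weight polytopes and a
generalization of a theorem of Vinberg}, Algebr. Represent. Theory \textbf{15}
(2012); arXiv:1005.1114.

\bibitem[Ko]{Ko} B.~Kostant, \emph{Root systems for Levi factors and Borel--de
Siebenthal theory}, in Symmetry and Spaces, Progr. Math. \textbf{278},
Birkh\"auser, 2010.

\bibitem[Mac]{Mac} I.~G.~Macdonald, \emph{Affine root systems and Dedekind's
$\eta$-function}, Invent. Math. \textbf{15} (1972).

\bibitem[Te]{Te} G.~Krishna Teja, \emph{Weak faces of highest weight modules and
root systems}, arXiv:2106.14929.

\bibitem[Vin]{Vin} E.~B.~Vinberg, \emph{On certain commutative subalgebras of a
universal enveloping algebra}, Math. USSR-Izv. \textbf{36} (1991).

\end{thebibliography}

\end{document}
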